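\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Threefold flips in characteristic five]{A short proof of the existence of threefold flips in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and Witaszek that three-dimensional dlt flips exist over perfect fields of characteristic five.
\end{abstract}

\maketitle

\section{Introduction}
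The Minimal Model Program (MMP) simplifies a variety by divisorial contractions and flips, and constructing the flips is one of its main difficulties. For threefolds in characteristic $p>5$ this was done by Hacon and Xu for standard coefficients and by Birkar in general (\cite{HX15,Bir16}, see also \cite{GNT19}). The restriction on $p$ comes from dimension two: for $p\leq 5$, a birational log Fano contraction of a surface with standard coefficients need not be F-regular.

Hacon and Witaszek showed in \cite{HW22a} that the birational MMP over a $\Q$-factorial threefold works in every characteristic when the exceptional divisors have coefficient one. In \cite{HW22b} they went on to prove the following theorem, and Xie and Xue \cite{XX22} carried their argument over to mixed characteristic. The purpose of this article is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $k$ be a perfect field of characteristic five and let $(X,\Delta)$ be a three-dimensional $\Q$-factorial dlt pair over $k$. Then every $(K_X+\Delta)$-flipping contraction $f\colon X\to Z$ has a flip.
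\end{theorem}

As explained in \cite{HW22b}, the cone theorem, the base point free theorem and the MMP with scaling in characteristic five then follow by the arguments of \cite{Bir16,BW17}.

We use no result of \cite{HW22b}. The results on threefolds that we quote hold in every positive characteristic, and they are inputs of \cite{HW22b} as well.

\subsection{The idea of the proof of Theorem \ref{thm:main}}
The outline is due to Hacon and Witaszek, and the use of complements to construct flips goes back to Shokurov \cite{Sho92}. By an induction of Birkar we may assume that $\Delta=S$ is an anti-ample prime divisor. If the pair induced on $S$ is relatively F-regular, the flip exists by \cite{HX15}. Otherwise there is a curve $C$ over $S$ whose different has coefficients $\frac12,\frac23,\frac45$. One then finds a $6$-complement $(X,S+G)$, extracts one of its log canonical places $E$ by a morphism $Y\to X$, and plays the two-ray game on $Y$ over $Z$. For the game to succeed, the log canonical centres of $(Y,S+E+G)$ should be just $S$, $E$ and $S\cap E$.

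We carry out these three steps differently.
\begin{enumerate}
\item \emph{The complement.} In \cite[Section 4]{HW22b} it is lifted by means of a theory of Frobenius stable sections for sub-pairs. We observe that it suffices to find a section of $-6(K_X+S)$ of the right order along $C$. We obtain one by lifting a differential form from $C$ by Serre vanishing and applying a power of the Cartier operator (Proposition \ref{prop:lift}).
\item \emph{The extraction.} This is the main simplification. In \cite[Section 6]{HW22b} one first shows that every log canonical place can be extracted, which needs a new class of flips, and then selects $E$ by studying the dual complex. We instead \emph{delete $S$ from the boundary} of a dlt modification and run the MMP of \cite{HW22a} over $X$. The last exceptional divisor to survive is the one we need (Proposition \ref{prop:extract}).
\item \emph{The game.} Each flip is either given by a pencil or is F-regular, and the theory of qdlt pairs is not needed to see this. Raising the coefficient of $E$ slightly forces the game to end with a divisorial contraction, so no semiampleness argument is needed to finish it (Theorem \ref{thm:special}).
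\end{enumerate}

\section{Preliminaries}
We work over a perfect field $k$ of characteristic $p=5$, and $q=p^e$. Boundaries are $\Q$-divisors and small constants are rational. We follow the terminology of \cite{KM98,Kol13}, and freely use log resolutions \cite{CP08} and the negativity lemma \cite[Lemma 3.39]{KM98}. A divisor and its strict transforms are usually denoted by the same letter. Over a base, ampleness, nefness and $\equiv$ are relative. An \emph{lc place} is a divisor of log discrepancy zero, exceptional or not, and its centre is an \emph{lc centre}. The \emph{standard} coefficients are the numbers $1-\frac1n$. A \emph{$6$-complement} of $(X,\Delta)$ is an lc pair $(X,\Delta^c)$ with $\Delta^c\geq\Delta$ and $6(K_X+\Delta^c)\sim0$.

A \emph{$(K_X+\Delta)$-flipping contraction} is a small projective birational morphism $f\colon X\to Z$ of normal varieties with $\rho(X/Z)=1$ and $-(K_X+\Delta)$ ample. The existence of its flip is local on $Z$. We therefore fix $z\in f(\Exc f)$ and shrink $Z$ to an affine neighbourhood of $z$ whenever convenient. Then $\Exc f=f^{-1}(z)$ is a connected curve, and all our varieties are quasi-projective.

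\subsection{Adjunction}
Let $X$ be $\Q$-factorial of dimension two or three, let $S$ be a prime divisor with normalisation $\tilde S$, and let $B\geq0$ not contain $S$. We write $(K_X+S+B)|_{\tilde S}=K_{\tilde S}+\Diff(B)$, so that $\Diff(B)=\Diff(0)+B|_{\tilde S}$. We use the following facts.
\begin{itemize}
\item[(A1)] The pair $(X,S+B)$ is plt near $S$ if and only if $(\tilde S,\Diff(B))$ is klt. In that case $\tilde S\to S$ is a universal homeomorphism, and an isomorphism if $\dim X=2$ (\cite[Theorem 1.2, Corollary 1.5]{HW22a}, \cite[Theorem 5.1]{Tan18}, \cite[3.35]{Kol13}).
\item[(A2)] If $(X,S)$ is plt, then at each codimension one point of $S$ the coefficient of $\Diff(0)$ is $1-\frac1n$, where $n$ times any Weil divisor on $X$ is Cartier at that point (\cite[3.35, 3.45]{Kol13}). In particular, if $(X,S+B)$ is plt and $B$ has standard coefficients, so does $\Diff(B)$.
\end{itemize}

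\begin{lemma}\label{lem:adj}
Suppose that $(X,S)$ is a plt threefold. Then $(X,S+B)$ is lc near $S$ if and only if $(\tilde S,\Diff(B))$ is lc. In that case, the lc centres of $(\tilde S,\Diff(B))$ correspond to the lc centres of $(X,S+B)$ strictly contained in $S$. Each component of $S\cap\lfloor B\rfloor$ is a curve, is such a centre, and lies on only one component of $B$.
\end{lemma}
\begin{proof}
For the first assertion, apply (A1) to $(1-\epsilon)B$. For the second, let $\Lambda\subsetneq S$ be a subvariety. Choose an effective Cartier divisor $Q\supseteq\Lambda$ containing no lc centre, of either pair, that strictly contains $\Lambda$. Then $\Lambda$ is an lc centre of one of the pairs exactly when adding any positive multiple of $Q$ makes that pair non-lc at the generic point of $\Lambda$. Now apply the first assertion near that point. Finally, if $E$ is a component of $\lfloor B\rfloor$, then $S\cap E$ has pure dimension one, and by (A2) its components already have coefficient at least one in $\Diff(E)$.
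\end{proof}

\subsection{The MMP in arbitrary characteristic}
A $(K_X+\Delta)$-negative extremal ray $R$ is \emph{pl} if $S\cdot R<0$ for some component $S$ of $\lfloor\Delta\rfloor$.

\begin{theorem}\label{thm:mmp}
Let $(X,\Delta)$ be a $\Q$-factorial dlt threefold, projective and birational over a normal variety $Z$.
\begin{enumerate}
\item For $A$ ample, $\overline{\mathrm{NE}}(X/Z)$ has finitely many $(K_X+\Delta+A)$-negative extremal rays, each spanned by a curve.
\item A pl ray $R$ has a contraction $X\to Z'$ with $Z'$ projective over $Z$. Every divisor which is trivial on $R$ is $\Q$-linearly trivial over $Z'$.
\item In a sequence of $(K_X+\Delta)$-flips over $Z$, only finitely many flipping loci meet $\lfloor\Delta\rfloor$.
\item If $Z$ is $\Q$-factorial and $\Exc(X\to Z)\subseteq\lfloor\Delta\rfloor$, then one can run a $(K_X+\Delta)$-MMP over $Z$ which ends with a minimal model.
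\end{enumerate}
\end{theorem}
Parts (1)--(3) are \cite[Lemmas 2.2 and 2.4, Theorem 2.6]{GNT19} together with (A1); see also \cite[Proposition 2.6]{HW22a}. Part (4) is \cite[Theorem 1.1]{HW22a}. It provides crepant $\Q$-factorial dlt modifications of $\Q$-factorial lc threefolds (\cite[Corollary 1.4]{HW22a}). As usual, (2) implies that the divisorial contraction of a pl ray, or its flip when it exists, is again $\Q$-factorial and dlt. It also implies that the flip does not depend on the boundary.

\begin{lemma}\label{lem:recognise}
Let $f\colon X\to Z$ be a $(K_X+\Delta)$-flipping contraction with $X$ being $\Q$-factorial. If $X'\to Z$ is small and projective, $X'$ is $\Q$-factorial, and $X'\not\cong X$ over $Z$, then $X'\to Z$ is the flip of $f$.
\end{lemma}
\begin{proof}
Let $L$ be ample on $X'$. On $X$ we have $L\equiv c(K_X+\Delta)$ for some $c$, and by the negativity lemma the same relation holds on $X'$. If $c<0$, then $L$ is ample on both models, so $X'\cong X$. If $c=0$, then $X'=Z$, which is not $\Q$-factorial. Hence $c>0$.
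\end{proof}

The next construction is that of \cite[Proposition 5.3]{HW22b}.

\begin{lemma}\label{lem:pencil}
Let $f\colon X\to Z$ be a small contraction of a pl ray $R$ on a $\Q$-factorial dlt threefold. Let $S$ and $E$ be prime divisors with $S\cdot R<0$ and $\emptyset\neq S\cap E\subseteq\Exc f$. Then $E\cdot R<0$, the flip exists, and $S$ and $E$ are disjoint on it.
\end{lemma}
\begin{proof}
The divisor $E|_{\tilde S}$ is effective, non-zero and exceptional. So it is not nef, and $E\cdot R<0$. By Theorem \ref{thm:mmp}(2), after shrinking $Z$ we have $aS-bE=\Div(u)$, where $a,b>0$ and $aS$, $bE$ are Cartier. The function $u$ defines a morphism $Z\setminus\{z\}\to\PP^1$. Let $X^+$ be the normalisation of the closure of its graph in $Z\times\PP^1$. The fibre over $z$ has dimension at most one, so $X^+\to Z$ is small. On $X^+$ the divisors $aS=u^*(0)$ and $bE=u^*(\infty)$ are ample and disjoint. As $K_X+\Delta$ is $\Q$-linearly equivalent over $Z$ to a positive multiple of $S$, this is the flip.
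\end{proof}

\subsection{F-regularity}
A pair $(X,\Delta)$ is \emph{globally F-regular} if, for every effective divisor $Q$, the map $\OO_X\to F^e_*\OO_X(\lceil(q-1)\Delta\rceil+Q)$ splits for $e\gg0$. It is \emph{purely} so if this holds whenever $Q$ has no common component with $\lfloor\Delta\rfloor$. Given $X\to T$, we say that the pair is \emph{(purely) F-regular over $t\in T$} if it has the corresponding property over an affine neighbourhood of $t$.

A non-zero $p^{-e}$-linear map of the function field determines on every normal model $X$ a $\Q$-divisor $\Theta_X$ with $(q-1)(K_X+\Theta_X)\sim0$. These sub-pairs are crepant to one another, and the map preserves $\OO_X$ exactly when $\Theta_X\geq0$. We use the following facts.
\begin{itemize}
\item[(F1)] Let $Q\geq0$ be such that $X\setminus Q$ is smooth, affine and disjoint from $\Delta$. If a splitting of $F^e$ has $\Theta_X\geq\Delta+\epsilon Q$ for some $\epsilon>0$, then $(X,\Delta)$ is globally F-regular. Global F-regularity survives adding a small multiple of any effective divisor (\cite[Theorem 3.9, Corollary 6.1]{SS10}).
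\item[(F2)] Let $(W,C+B_W)$ be a plt surface with $C$ prime, projective and birational over $T$, with $-(K_W+C+B_W)$ ample. If $(C,\Diff(B_W))$ is globally F-regular, then $(W,C+B_W)$ is purely F-regular over each point of the image of $C$ (\cite[Lemma 2.2]{HW22a}).
\item[(F3)] For $p=5$, a pair $(\PP^1_{\bar k},D)$ with standard coefficients and $\deg D<2$ is globally F-regular unless the non-zero coefficients of $D$ are $\frac12,\frac23,\frac45$ (\cite[Theorem 4.2]{Wat91}).
\end{itemize}

Let $f\colon X\to Z$ be a flipping contraction for a $\Q$-factorial plt threefold $(X,S+B)$, where $S$ is prime and $-S$ is ample. Let $T$ be the normalisation of $f(S)$. Since $f^{-1}(z)\subseteq S$ is connected and $\tilde S\to S$ is a homeomorphism, there is a unique point $t\in T$ over $z$. So we can shrink $T$ by shrinking $Z$.

\begin{theorem}[{\cite[Theorem 4.12]{HX15}, in the form given in \cite[Lemma 2.2 and Remark 3.6]{HW22a}}]\label{thm:hx}
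If $(\tilde S,\Diff(B))$ is F-regular over $t$, then the flip of $f$ exists over a neighbourhood of $z$.
\end{theorem}

We check this hypothesis with the following lemma (cf.\ \cite[Section 3]{HX15}).

\begin{lemma}\label{lem:F}
Let $S$ and $W$ be normal surfaces, projective and birational over an affine normal surface $T\ni t$, with a common resolution $g\colon U\to S$, $h\colon U\to W$. Let $(S,B)$ be klt and let $(W,C+B_W)$ be plt, where $C$ is a prime divisor meeting the fibre over $t$. Assume that
\begin{equation}\label{eq:compare}
\begin{gathered}
-(K_W+C+B_W)\text{ is ample, and}\\
h^*(K_W+C+B_W)\geq g^*(K_S+B).
\end{gathered}
\end{equation}
If $(C,\Diff(B_W))$ is globally F-regular, then $(S,B)$ is F-regular over $t$.
\end{lemma}
\begin{proof}
By (F2) we may assume that $(W,C+B_W)$ is purely globally F-regular. Choose a Cartier divisor $Q$ on $S$ as in (F1). Choose an effective Cartier divisor $Q_W$ on $W$, not containing $C$, such that $h^*Q_W$ contains every component of $g^*Q$ other than $C$. There is a splitting with $\Theta_W\geq C+B_W+\frac1{q-1}Q_W$. The inequality in \eqref{eq:compare} is strict along $C$, because $(S,B)$ is klt. Hence $\Theta_S\geq B+\epsilon Q$ for some $\epsilon>0$, and (F1) applies.
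\end{proof}

\section{Complements on surfaces}
The next proposition describes the failure of F-regularity. It contains the parts of \cite[Lemma 2.8 and Proposition 3.1]{HW22b} that we need, and its proof is a shortened form of the arguments there.

\begin{proposition}\label{prop:surface}
Let $\varphi\colon S\to T$ be a projective birational morphism of normal surfaces such that $\varphi^{-1}(t)$ is a curve. Let $(S,B)$ be klt with standard coefficients and with $-(K_S+B)$ ample. Assume that $(S,B)$ is not F-regular over $t$. Then the following hold over every small affine neighbourhood of $t$.
\begin{enumerate}
\item There is a $\Q$-factorial plt pair $(W,C+B_W)$ satisfying \eqref{eq:compare}, with $C$ contracted to $t$. Every other curve on $W$ is a curve on $S$, with the same coefficient in $B_W$ as in $B$. Moreover $C\cong\PP^1_{k'}$ for a finite extension $k'$ of $k$, and
\[
D:=\Diff(B_W)=\tfrac12x_1+\tfrac23x_2+\tfrac45x_3
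\]
for distinct $k'$-points $x_i$. Thus $\deg D=2-\frac1{30}$ over $k'$.
\item The pair $(S,B)$ has no klt $6$-complement.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $g\colon U\to S$ be a log resolution of $(S,B+\Exc\varphi)$ and write $K_U+B_U=g^*(K_S+B)$. We may assume that all curves exceptional over $T$ lie over $t$. By the negativity lemma $(T,\varphi_*B)$ is numerically klt, so $T$ has rational singularities (\cite[2.28]{Kol13}). Therefore any set of exceptional curves on $U$ can be contracted, giving a $\Q$-factorial surface projective over $T$ (\cite[17.1, 27.1]{Lip69}).

Take an effective $\Q$-divisor $H$ on $U$ which is exceptional and anti-ample over $T$. After perturbing and rescaling $H$, the divisor $B_U+H$ has coefficient one along a single curve $C$ and smaller coefficients elsewhere. Note that $-(K_U+B_U+H)$ is ample.

Call a contraction $h\colon U\to W$ over $T$ \emph{admissible} if it does not contract $C$ and contracts all other $g$-exceptional curves. Let $B_W$ be the transform of $B$, with $C$ omitted. The divisor $-(K_W+h_*(B_U+H))$ is ample, and $(W,h_*(B_U+H))$ is plt by the negativity lemma. Also $h_*(B_U+H)\geq C+B_W$, with equality along $C$. So for every admissible $W$,
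\[
(W,C+B_W)\text{ is plt}\quad\text{and}\quad(K_W+C+B_W)\cdot C<0.
\]

Start with the admissible $W$ that dominates $S$; it satisfies the inequality in \eqref{eq:compare}. As long as some exceptional curve has non-negative intersection with $K_W+C+B_W$, contract it. This curve is never $C$, and $h^*(K_W+C+B_W)$ can only increase. When we stop, \eqref{eq:compare} holds. Then $-(K_C+D)$ is ample and $D$ has standard coefficients. By Lemma \ref{lem:F}, $(C,D)$ is not globally F-regular, and so neither is its base change from $k'=H^0(C,\OO_C)$ to $\bar k$. Now apply (F3). The three points are $k'$-rational because their coefficients are distinct.

(2) Suppose that $(S,B^c)$ is a klt $6$-complement. Its crepant transform on $W$ is $(1-\alpha)C+B'$, where $\alpha>0$, $C\not\subseteq\Supp B'$, $B'\geq B_W$, and $6B'$ is integral. Let $c\colon W\to W_0$ contract all exceptional curves other than $C$. Then $K_{W_0}+C+c_*B'\equiv\alpha C$, and its pull-back is $K_W+C+B_W+\Gamma$, where
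\[
\Gamma=(B'-B_W)+\alpha(c^*C-C)\geq0.
\]
The divisor $\Gamma$ meets $C$. If $c$ is not an isomorphism, the second summand does, as the fibre over $t$ is connected. Otherwise $C$ is the whole fibre. The first summand then meets it, because $B^c-B$ is effective and ample and so has a non-exceptional component meeting $\varphi^{-1}(t)$.

Hence the different $D_0:=\Diff(c_*B')=D+\Gamma|_C$ satisfies $D_0\geq D$ and $D_0\neq D$. Also $\deg D_0<2$, since $C^2<0$ on $W_0$. As $W_0$ is admissible, (A2) shows that each coefficient of $D_0$ has the form $1-\frac j{6n}$ for integers $n\geq1$ and $j\leq6$. The smallest such numbers exceeding
\[
0,\ \tfrac12,\ \tfrac23,\ \tfrac45\qquad\text{are}\qquad\tfrac16,\ \tfrac7{12},\ \tfrac{13}{18},\ \tfrac56,
\]
respectively. Therefore $\deg D_0\geq\deg D+\frac1{30}=2$, a contradiction.
\end{proof}

\section{Lifting a complement}
Call a $(K_X+S)$-flipping contraction $f\colon X\to Z$ \emph{special} if $(X,S)$ is a $\Q$-factorial plt threefold, $S$ is prime, and $-S$ is ample.

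\begin{proposition}\label{prop:lift}
Let $f$ be special, and assume that $(\tilde S,\Diff(0))$ is not F-regular over $t$. After shrinking $Z$, there is a $6$-complement $(X,S+G)$ of $(X,S)$ such that $(\tilde S,\Diff(G))$ has exactly one lc place $C$, and $C$ is contracted to $t$.
\end{proposition}

The proof uses Schwede's method of lifting sections \cite{Sch14}, written in terms of differential forms. For a $\Q$-divisor $N$ on a smooth variety $V$, view $\Omega_V(N):=H^0(V,\omega_V(\lceil N\rceil))$ as a space of rational forms of top degree. Let $U$ be a smooth prime divisor not contained in $\Supp N$. The Cartier operator $\kappa$ on rational top forms is $p^{-1}$-linear, preserves $\omega_V(U)$, and commutes with the residue along $U$ (see the formula in \cite[Section 1.3]{BK05}). Since $\lceil qN\rceil\leq q\lceil N\rceil$, we get
\begin{equation}\label{eq:cartier}
\kappa^e\big(\Omega_V(U+qN)\big)\subseteq\Omega_V(U+N).
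\end{equation}
If $V$ is projective over an affine variety and $N$ is ample, then Serre vanishing gives $H^1(V,\omega_V(\lceil qN\rceil))=0$ for $e\gg0$. For such $e$,
\begin{equation}\label{eq:serre}
\mathrm{Res}_U\big(\Omega_V(U+qN)\big)\supseteq\Omega_U(qN|_U).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Put $B=\Diff(0)$, and let $(W,C+B_W)$ and $D$ be given by Proposition \ref{prop:surface} for $(\tilde S,B)$. Take a projective resolution $\pi\colon V\to X$ on which the strict transform $U$ of $S$ is smooth. After blowing up points of $U$, we have morphisms $g\colon U\to\tilde S$ and $h\colon U\to W$. Fix a rational $3$-form $\omega_0$ with a simple pole along $U$, whose residue has a simple pole along $C$. We take all canonical divisors to be the divisors of $\omega_0$ and of its successive residues.

\emph{Step 1: two ample divisors.} Since $X$ is $\Q$-factorial, there is an effective exceptional divisor $H_V$ on $V$ which is anti-ample over $X$. Similarly, there is an effective divisor $H_U$ on $U$ which is anti-ample over $W$ and does not contain $C$. After a perturbation, $H_U$ contains every component of $H_V|_U$ other than $C$. For $0<\epsilon'\ll\epsilon\ll1$, the divisors
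\begin{align*}
N_V&:=-7\pi^*(K_X+S)-\epsilon'H_V,\\
N_U&:=-7h^*(K_W+C+B_W)-\epsilon H_U
\end{align*}
are ample, and they do not contain $U$ and $C$, respectively. The inequality in \eqref{eq:compare} is strict along $C$, so
\begin{equation}\label{eq:N}
N_V|_U\geq N_U+\epsilon'C.
\end{equation}

\emph{Step 2: a form on $C$.} We have
\[
\lfloor7D\rfloor=3x_1+4x_2+5x_3,\qquad\{7D\}=\tfrac12x_1+\tfrac23x_2+\tfrac35x_3.
\]
The divisor $7K_C+\lfloor7D\rfloor$ has degree $-2$, so it is the divisor of a rational $1$-form $\theta$. Thus
\[
-N_U|_C=\Div\theta+\Phi,\qquad\text{where }\Phi:=\{7D\}+\epsilon H_U|_C.
\]
As $\frac35<\frac23$, the pair $(C,\Phi)$ is globally F-regular by (F3) and (F1). So $\OO_C\to F^e_*\OO_C(\lceil q\Phi\rceil)$ splits for $e\gg0$. By duality, a splitting has the form $x\mapsto\kappa^e(x\eta)/\theta$ for a rational $1$-form $\eta$ with $\Div\eta\geq q\Div\theta+q\Phi$. Hence
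\[
\eta\in\Omega_C(qN_U|_C)\qquad\text{and}\qquad\kappa^e(\eta)=\theta\neq0.
\]

\emph{Step 3: lifting.} Fix $e\gg0$. By \eqref{eq:serre}, $\eta$ is the residue of a form in $\Omega_U(C+qN_U)$. By \eqref{eq:N} this form lies in $\Omega_U(qN_V|_U)$, so it is in turn the residue of a form $\eta_V\in\Omega_V(U+qN_V)$. Put $\omega=\kappa^e(\eta_V)$ and $u=\omega/\omega_0$.

By \eqref{eq:cartier}, $\omega$ lies in $\Omega_V(U+N_V)$. Pushing forward to $X$, we find $\Div u\geq6(K_X+S)$, that is,
\[
G:=\tfrac16\Div u-(K_X+S)\geq0.
\]
The residue of $\omega$ lies in $\Omega_U(C+N_U)$ and has residue $\theta\neq0$ along $C$. So $u$ is a unit at the generic point of $S$, and $u|_S$ is a unit at the generic point of $C$.

\emph{Step 4: singularities.} We have $K_{\tilde S}+\Diff(G)=\frac16\Div(u|_S)$. The crepant boundary on $W$ is therefore $\frac16\Div(u|_S)-K_W$, and it has coefficient one along $C$. Write it as $C+B'$. Since $\Diff(G)\geq B$, we have $B'\geq B_W$. Thus $\Diff(B')\geq D$ has degree two, and its coefficients are at most $\frac45+\frac1{30}<1$. By (A1), $(W,C+B')$ is plt near $C$. As $K_W+C+B'\equiv0$ and $W\to T$ is birational, the non-klt locus meets the fibre over $t$ in a connected set (\cite[Theorem 5.2]{Tan18}). So, after shrinking $Z$, the pair $(W,C+B')$ is plt and $C$ is its only lc place. By Lemma \ref{lem:adj}, $(X,S+G)$ is lc near $S\supseteq f^{-1}(z)$, and we shrink $Z$ once more.
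\end{proof}

\section{A divisorial extraction}
Lowering the boundary of a dlt modification and running an MMP is a familiar way to construct plt blow-ups (cf.\ \cite{Xu14} and \cite[Proposition 2.15]{GNT19}). The point here is to lower only the coefficient of $S$. The MMP then controls the singularities away from $S$, and adjunction controls them along $S$.

\begin{proposition}\label{prop:extract}
Let $(X,S+G)$ be as in Proposition \ref{prop:lift}, and assume that $\lfloor G\rfloor=0$. After shrinking $Z$, there is a projective birational morphism $\sigma\colon Y\to X$ such that $Y$ is $\Q$-factorial, $\Exc\sigma$ is a prime divisor $E$,
\[
K_Y+S+E+G=\sigma^*(K_X+S+G),
\]
and the following condition holds.
\begin{itemize}
\item[$(*)$] The intersection $S\cap E$ is an irreducible curve $C$, and the only lc centres of $(Y,S+E+G)$ are $S$, $E$ and $C$.
\end{itemize}
\end{proposition}
\begin{proof}
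Let $(Y_0,S+E_0+G)$ be a $\Q$-factorial dlt modification of $(X,S+G)$, where $E_0$ is the reduced exceptional divisor. We may assume that the image of each component of $E_0$ meets $f^{-1}(z)\subseteq S$. Since $(X,S+G)$ is not plt and $\lfloor G\rfloor=0$, we have $E_0\neq0$. By Theorem \ref{thm:mmp}(4) we can run a $(K_{Y_0}+E_0+G)$-MMP over $X$,
\[
Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_n.
\]
Let $E_i$ be the reduced exceptional divisor of $Y_i\to X$. Each $(Y_i,S+E_i+G)$ is crepant to $(X,S+G)$. Each $(Y_i,S)$ is plt, because $K_{Y_i}+S$ is at most the pull-back of $K_X+S+(1-\epsilon)G$. As $C$ is the only lc place of $(\tilde S,\Diff(G))$, Lemma \ref{lem:adj} shows that $S\cap E_i$ is empty or equal to $C$, and that at most one component of $E_i$ meets $S$.

On $Y_n$ the divisor $-S\equiv_XK_{Y_n}+E_n+G$ is nef over $X$. By the negativity lemma $S$ contains every fibre that it meets, so it meets every component of $E_n$. Thus $E_n$ has at most one component. Each step contracts at most one divisor, so some $E_i$ is prime. Set $Y=Y_i$ and $E=E_i$.

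Since $X$ is $\Q$-factorial, $\Exc\sigma=E$. So $E$ contains the fibre over a point of $\sigma(E)\cap S$ and therefore meets $S$. Hence $S\cap E=C$, and by Lemma \ref{lem:adj} this is the only lc centre strictly contained in $S$. Away from $S$, our pair agrees with the dlt pair $(Y,E+G)$, whose only lc centre is $E$.
\end{proof}

\section{Existence of flips}
We first treat special contractions and then deduce the general case.

\begin{theorem}\label{thm:special}
Every special flipping contraction $f\colon X\to Z$ has a flip.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:hx} we may assume that Proposition \ref{prop:lift} applies. Let $(X,S+G)$ be the resulting complement. If a component $E$ of $\lfloor G\rfloor$ meets $f^{-1}(z)$, then $S\cap E=C\subseteq\Exc f$ by Lemma \ref{lem:adj}, and Lemma \ref{lem:pencil} gives the flip. So we may assume that $\lfloor G\rfloor=0$. Let $\sigma\colon Y\to X$ be as in Proposition \ref{prop:extract}. Then $\rho(Y/Z)=2$.

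For $0<\epsilon'\ll\epsilon\ll1$, define $\Delta$ by
\begin{equation}\label{eq:delta}
K_Y+\Delta=\sigma^*(K_X+S+(1-\epsilon)G)+\epsilon'E.
\end{equation}
Then $\Delta=S+(1-\delta)E+(1-\epsilon)G$ with $0<\delta<1$, and $(Y,\Delta)$ is plt by $(*)$. On $X$, the divisor $-G$ is numerically a positive multiple of $S$. So over $Z$ we have
\begin{equation}\label{eq:classes}
K_Y+\Delta\equiv-\delta E-\epsilon G\equiv\alpha S+\beta E\qquad\text{with }\alpha,\beta>0.
\end{equation}
As $\epsilon'\ll\epsilon$, the extremal ray of $\overline{\mathrm{NE}}(Y/Z)$ not contracted by $\sigma$ is $(K_Y+\Delta)$-negative. We run a $(K_Y+\Delta)$-MMP over $Z$, beginning with that ray and stopping at the first divisorial contraction.

Let $Y'$ be a model reached by flips. The relations \eqref{eq:classes} persist on $Y'$, and $(Y',S+E+G)$ is a $6$-complement crepant to $(Y,S+E+G)$. The divisor $K_{Y'}+\Delta$ is not nef. Otherwise the negativity lemma over $X$ would make its pull-back to a common resolution at most that of $K_X+S+(1-\epsilon)G$, contradicting \eqref{eq:delta} along $E$. So there is a negative extremal ray $R$. By \eqref{eq:classes}, $S\cdot R<0$ or $E\cdot R<0$, and
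\begin{equation}\label{eq:sign}
E\cdot R\leq0\quad\Longrightarrow\quad(K_{Y'}+S+E)\cdot R=-G\cdot R<0.
\end{equation}

\begin{claim}
If $(*)$ holds on $Y'$, then the contraction $\psi$ of $R$ exists. If $\psi$ is small, then its flip $Y''$ exists, and either $(*)$ holds on $Y''$ or the next step of the MMP exists and is divisorial.
\end{claim}
\begin{proof}
If $E\cdot R<0$, put $P=E$, $P'=S$ and $B=(1-\gamma)S$ with $0<\gamma\ll1$. Otherwise put $P=S$, $P'=E$ and $B=\Delta-S$. By $(*)$ and \eqref{eq:sign}, the pair $(Y',P+B)$ is plt, and both $K_{Y'}+P+B$ and $P$ are negative on $R$. So $\psi$ exists by Theorem \ref{thm:mmp}(2). Assume that it is small.

\emph{Case 1: $\psi$ does not contract $C$.} Put $B^c=\Diff(P'+G)$ on $\tilde P$. By $(*)$ and Lemma \ref{lem:adj}, the pair $(\tilde P,B^c)$ is plt with $\lfloor B^c\rfloor=C$. Also $6(K_{\tilde P}+B^c)\sim0$. Work near a point of $\psi(\Exc\psi)$, and let $\varphi\colon\tilde P\to T'\ni t'$ be the morphism of surfaces appearing in Theorem \ref{thm:hx}.

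Suppose that $C$ meets $\varphi^{-1}(t')$. We argue as in \cite[Lemma 3.3]{HW22a}. The pair $(T',\varphi_*B^c)$ is crepant to $(\tilde P,B^c)$, and it is plt as $C$ is not contracted. The pair it induces on the affine curve $\varphi(C)$ is klt, hence globally F-regular. By Lemma \ref{lem:F} with $W=T'$, the pair $(\tilde P,\Diff(B))$ is F-regular over $t'$.

Suppose that $C$ misses $\varphi^{-1}(t')$. Then $P'\cdot R=0$, so $(K_{Y'}+P)\cdot R<0$ by \eqref{eq:sign}. Over a neighbourhood of $t'$, the pair $(\tilde P,B^c)$ is a klt $6$-complement of $(\tilde P,\Diff(0))$. By Proposition \ref{prop:surface}(2), the latter pair is F-regular over $t'$.

In both situations Theorem \ref{thm:hx} gives the flip. The flip is an isomorphism at the generic points of $S$, $E$ and $C$, so these remain the only lc centres. By Lemma \ref{lem:adj} we still have $S\cap E=C$. Thus $(*)$ holds on $Y''$.

\emph{Case 2: $\psi$ contracts $C$.} By Lemma \ref{lem:pencil}, both $S$ and $E$ are negative on $R$, the flip exists, and $S\cap E=\emptyset$ on $Y''$. In particular $P=E$, so $(Y'',E)$ is plt. The flipped curves span one extremal ray of $\overline{\mathrm{NE}}(Y''/Z)$, and $S$ and $E$ are positive on it. The other ray $R''$ is the next ray of the MMP. As $E$ is exceptional over $Z$, it is not nef, so $E\cdot R''<0$. The curves in $R''$ therefore lie in $E$, and $S\cdot R''=0$. By \eqref{eq:sign}, $R''$ is a pl ray for $(Y'',E)$, so it can be contracted. Every curve in $E$ which is contracted over $Z$ is $S$-trivial and so belongs to $R''$. Such curves cover $E$, so the contraction is divisorial.
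\end{proof}

There are only finitely many flips. Indeed, $(*)$ would hold throughout an infinite sequence, and by Theorem \ref{thm:mmp}(3) the flipping loci would eventually miss $S$. From then on, by \eqref{eq:classes} and \eqref{eq:sign}, all rays would be pl for the plt pair $(Y',E)$. This contradicts Theorem \ref{thm:mmp}(3) for that pair.

So we reach a divisorial contraction $Y'\to X'$. It contracts $E$, the only divisor exceptional over $Z$. Hence $X'$ is $\Q$-factorial and small over $Z$. Suppose that $X'\cong X$. Then $Y'\cong Y$, since they agree in codimension one and $-E$ is ample over $X$ on both. A non-empty sequence of flips strictly increases some discrepancy, so no flip has occurred and $Y'\to X'$ is $\sigma$. This contradicts our choice of the first ray. By Lemma \ref{lem:recognise}, $X'$ is the flip of $f$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
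We use the induction of \cite[Theorem 6.3]{Bir16}, as does \cite{HW22b}. By counting all fractional coefficients, and not only the non-standard ones, we also obtain Shokurov's reduction to pl-flips and arrive directly at special contractions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $f$ has a $\Q$-factorial flip. By Lemma \ref{lem:recognise}, this statement does not depend on the boundary. Let $R$ be the ray of $f$, and let $n(\Delta)$ be the number of components of $\Delta$ with coefficient less than one. After discarding components, we may assume that every component of $\Delta$ is negative on $R$.

Suppose that $\lfloor\Delta\rfloor$ has two components $S$ and $E$. The dlt pair $(X,S+E)$ has no zero-dimensional lc centre, so the components of $S\cap E$ are disjoint by Lemma \ref{lem:adj}. As $\Exc f\subseteq S\cap E$, we have equality after shrinking $Z$, and Lemma \ref{lem:pencil} applies. So we may assume that $(X,\Delta)$ is plt. If $\Delta$ is a prime divisor, Theorem \ref{thm:special} applies. This settles all pl rays with $n(\Delta)=0$.

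If $\Delta=0$, we replace it by a small multiple of a prime divisor negative on $R$. It remains to treat the case $n(\Delta)\geq1$. By induction, we may assume that pl rays can be flipped for all boundaries with fewer than $n(\Delta)$ fractional coefficients. Write $\Delta=aP+B$, where $P$ is prime, $0<a<1$ and $P\not\subseteq\Supp B$. Let $V\to X$ be a log resolution with reduced exceptional divisor $E$, and put $\Delta_s=sP+B+E$ on $V$. Since $(X,\Delta)$ is plt and $K_X+\Delta\equiv\mu P$ with $\mu>0$, we have
\begin{equation}\label{eq:effective}
K_V+\Delta_s\equiv(\mu+s-a)P+E'
\end{equation}
over $Z$, where $E'\geq0$ has support $E$.

First run a $(K_V+\Delta_1)$-MMP over $Z$. By \eqref{eq:effective} every ray is pl, and $n(\Delta_1)<n(\Delta)$. So this MMP exists and terminates, by induction and Theorem \ref{thm:mmp}.

From its output, run a $(K+\Delta_a)$-MMP with scaling of $(1-a)P$. Each nef threshold is attained on an extremal ray, because there are only finitely many $(K+\Delta_a)$-negative rays. To see this, note that $K+\Delta_a\equiv M$ for some $M\geq0$ with the same support as $\Delta_a$, since all components of $\Delta$ are negative on $R$. Take an ample $A$ and an effective $A'\sim-A$, which exists as we are birational over the affine variety $Z$. For $0<\epsilon'\ll\epsilon\ll1$, Theorem \ref{thm:mmp}(1) applies to
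\[
(1-\epsilon)(K+\Delta_a)\equiv K+(\Delta_a-\epsilon M+\epsilon'A')+\epsilon'A.
\]

Every ray of this second MMP is positive on $P$, and so by \eqref{eq:effective} it is negative on a component of $E$. It is therefore pl for both $\Delta_a$ and $\Delta_0$. As $n(\Delta_0)<n(\Delta)$, this MMP also exists and terminates. Let $X'$ be its output.

By the negativity lemma, the log discrepancies of $(X',\Delta_a)$ are at least those of $(X,\Delta)$. The components of $E$ have positive log discrepancy for $(X,\Delta)$, so they have all been contracted. Thus $X'$ is $\Q$-factorial and small over $Z$. Finally $X'\not\cong X$, because $K_{X'}+\Delta_a$ is nef. By Lemma \ref{lem:recognise}, $X'$ is the flip of $f$.
\end{proof}

\end{document}
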